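\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ex}[lema]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\title{The complexity of exploring\\ the tree of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The seeds algorithm counts the descendants of genus $\gamma$ of a node in the tree of numerical semigroups. We prove that this problem is \#P-complete and that, under the randomized exponential time hypothesis, it requires time $\exp(\gamma/(\log\gamma)^{1+o(1)})$. At the root of the tree we obtain an unconditional bound: any subtraction-free computation of the generating polynomial of the semigroups of genus $g$ takes $\exp(g/(\log g)^{o(1)})$ operations. On the other hand, we show that these semigroups can be listed in constant amortized time, and that an exactly uniform one can be drawn in expected time $O(g)$. Both running times are optimal.
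\end{abstract}

\section*{Introduction}

We write $\N_0$ for the non-negative integers and $[a,b]$ for an interval of integers. A \emph{numerical semigroup} is an additive submonoid $\Lambda$ of $\N_0$ that omits finitely many integers, its \emph{gaps}. The \emph{genus} $g=g(\Lambda)$ is the number of gaps, and every gap is smaller than $2g$. The \emph{multiplicity} $m$ is the least non-zero element of $\Lambda$, and the \emph{conductor} $c$ is the least integer with $[c,\infty)\subseteq\Lambda$.

Filling in the largest gap of a semigroup gives its parent in the \emph{semigroup tree} \cite{over}, whose root is $\N_0$. The \emph{descendants} of $\Lambda$, among which we count $\Lambda$ itself, are thus the semigroups $\Gamma$ with $\Gamma\cup[c,\infty)=\Lambda$. Let $n_\gamma(\Lambda)$ be the number of those of genus $\gamma$, and let $n_g=n_g(\N_0)$.

Bras-Amor\'os \cite{Br} conjectured that $n_{g+2}\geq n_{g+1}+n_g$ and that $n_g$ grows like the powers of the golden ratio $\varphi$. Zhai \cite{Zhai} established the growth, Bacher \cite{Bacher} and Zhu \cite{Zhu} gave exponential error terms, and Liu \cite{Liu} recently proved that $n_{g+1}\geq n_g$ for all $g$. The conjecture has also prompted a series of algorithms \cite{FH,seeds,RGD,unleaved}, and $n_g$ is now known up to genus $80$ (see \cite{Liu}). One of them, the seeds algorithm of Bras-Amor\'os and Fern\'andez-Gonz\'alez \cite{seeds}, computes $n_\gamma(\Lambda)$ for an arbitrary node. It takes exponential time, and it is natural to ask how much of this cost is inherent in the problem.

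In this article we show that, in the exponent, almost all of it is. Recall that the \emph{randomized exponential time hypothesis} asserts that, for some $\varepsilon>0$, no bounded-error algorithm decides 3-SAT on $N$ variables in time $e^{\varepsilon N}$.

\begin{thm}\label{A}
Given the gaps of $\Lambda$ and an integer $\gamma\geq g(\Lambda)$ in unary, computing $n_\gamma(\Lambda)$ is {\rm\#P}-complete under polynomial-time Turing reductions. Moreover, there is a constant $C$ such that, under the randomized exponential time hypothesis, no bounded-error algorithm computes it in time
$$O\Big(\exp\Big(\frac{\gamma}{\log\gamma}\;e^{-C\sqrt{\log\log\gamma}}\Big)\Big).$$
Both statements hold already for the nodes with $c<2m$.
\end{thm}

For the root we need no hypothesis, but we restrict the method. Consider the polynomial
$$\Phi_g\,=\sum_{g(\Lambda)=g}\ \ \prod_{z\in\N_0\setminus\Lambda}y_z,$$
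whose value at $(1,1,\dots)$ is $n_g$. A \emph{monotone circuit} builds a polynomial from variables and non-negative constants by additions and multiplications of two operands, and may reuse intermediate results. Its \emph{size} is its number of nodes. This model contains tree traversals, transfer matrices, dynamic programming and splitting into independent subproblems, provided that they remain correct when weights are attached to the gaps.

\begin{thm}\label{B}
There is a constant $C$ such that, for all large $g$, every monotone circuit computing a polynomial with the same monomials as $\Phi_g$ has size at least
$$\exp\big(g\,e^{-C\sqrt{\log\log g}}\,\big).$$
\end{thm}

Exhaustive search gives the upper bounds $e^{O(\gamma)}$ and $e^{O(g)}$. So the two theorems determine the exponents up to factors $(\log\gamma)^{1+o(1)}$ and $(\log g)^{o(1)}$, respectively. We know of no earlier superpolynomial lower bound for either problem. Matsubara \cite{Mat} studied the hardness of a different one, namely counting the gaps of a single semigroup whose generators are given in binary.

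Our last result concerns producing the semigroups rather than counting them. Here operations on integers of $O(\log g)$ bits have unit cost.

\begin{thm}\label{C}
The numerical semigroups of genus $g$ can be listed, as successive states of an array, in total time $O(n_g)$ and with polynomial memory. An exactly uniform one can be generated from fair coin tosses in expected time $O(g)$.
\end{thm}

Both times are optimal up to constant factors, the second because $\log n_g$ has order $g$. We do not prove a lower bound for computing the single number $n_g$ by unrestricted algorithms, and we do not settle the Fibonacci inequality.

Sections \ref{diff} and \ref{lifts} show how to encode graphs in semigroups with very little loss. This leads to Theorems \ref{A} and \ref{B} in Sections \ref{count} and \ref{mono}. Section \ref{cores}, which is independent of the others, contains the algorithms of Theorem \ref{C}.

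\section{Difference graphs in the semigroup tree}\label{diff}

We denote by $i(G)$ the number of independent sets of a graph $G$.

\begin{defi}
A \emph{difference graph} of \emph{width} $L$ is given by three subsets $X,T,W$ of $[1,L]$. Its vertex set is the disjoint union of $X$ and $T$, and its edges join $x\in X$ to $t\in T$ whenever $t-x\in W$.
\end{defi}

\begin{lema}\label{node}
From a difference graph $G$ of width $L$ one can compute, in time polynomial in $L$, an integer $\kappa$ and two semigroups $\Lambda,\Lambda'$, of conductor $197L$ and multiplicity greater than $100L$, such that
$$2^\kappa\, i(G)\,=\sum_{\gamma\leq 300L}\big(n_\gamma(\Lambda)-n_\gamma(\Lambda')\big).$$
\end{lema}

\begin{proof}
Put $F=300L$ and $H=(297L+T)\cup\{F\}$, and let
\begin{align*}
A_1&=(100L+W)\,\cup\,\{103L-j \mid j\in[0,L]\setminus X\},\\
A_2&=\{a\in[150L+1,194L] \mid a+107L\notin H\},\\
A&=A_1\cup\{107L\}\cup A_2 .
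\end{align*}
Note that $103L\in A_1\subseteq[100L+1,103L]$ and that $193L\notin A$. The sets
$$\Lambda=\{0\}\cup A\cup[197L,\infty)\qquad\text{and}\qquad \Lambda'=\Lambda\cup\{193L\}$$
are semigroups, since a sum of two non-zero elements exceeds $200L$.

We have $107L+A_2=[257L+1,301L]\setminus H$. Any other sum of two elements of $A$ is at most $297L$ or greater than $F$. Hence
\begin{equation}\label{holes}
[257L+1,F]\setminus(A+A)\,=\,H .
\end{equation}
The interval $J=[150L+1,190L]$ lies in $A_2$, and the sets $107L+A_2$, $J+J$ and $J+2\cdot107L$ together cover $[F+1,404L]$. As $103L\in A$, the monoid generated by $A$ contains every integer greater than $F$.

It follows that all descendants of $\Lambda$ and $\Lambda'$ have genus at most $F$. Those of $\Lambda$ are the sets $\{0\}\cup A\cup Y\cup[F+1,\infty)$, where $Y\subseteq[197L,F]$ satisfies the following conditions:
\begin{itemize}
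\item[(a)] $Y$ contains $(A+A)\cap[0,F]$.
\item[(b)] If $a\in A_1$, $y\in Y$ and $a+y\in H$, then $a+y\in Y$.
\end{itemize}
Indeed, two elements of $Y$ add up to more than $F$. If $a\in A$, $y\in Y$ and $a+y\leq F$, then $a\in A_1$ and $a+y>297L$, so by \eqref{holes} condition (a) already takes care of the sums outside $H$.

Adjoining $193L$ to $A$ creates only one new sum up to $F$, namely $F=193L+107L$, because $193L+A_1\subseteq A+A$ by \eqref{holes}. It creates no new condition of type (b). So the descendants of $\Lambda'$ correspond to the sets $Y$ that contain $F$, and the sum in the statement counts the sets $Y$ with $F\notin Y$.

For these, the instances of (b) with $a+y=F$ say that $Y$ avoids
$$F-A_1\,=\,(200L-W)\,\cup\,\big(197L+([0,L]\setminus X)\big).$$
In an instance with $a+y=297L+t$ we have $a\leq101L$. Then $a=100L+w$ with $w\in W$, and $y=197L+x$ with $x=t-w\in[0,L]$. Since $y\notin F-A_1$, we get $x\in X$. The remaining instances of (b) therefore say precisely that
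$$\{x\in X\mid 197L+x\in Y\}\,\sqcup\,\{t\in T\mid 297L+t\notin Y\}$$
is independent in $G$. The five sets $197L+X$, $297L+T$, $F-A_1$, $A+A$ and $\{F\}$ are pairwise disjoint. The other elements of $[197L,F]$ can be chosen freely, and we let $\kappa$ be their number.
\end{proof}

\begin{ex}
A single edge is given by $L=2$, $X=W=\{1\}$ and $T=\{2\}$. Then $\Lambda$ has conductor $394$, and
$$A=\{201,204,206,214\}\cup\big([301,388]\setminus\{382,386\}\big).$$
A descendant that omits $600$ also omits $394$, $396$ and $399$. The only other restriction on the integers in $[394,599]\setminus(A+A)$ is that a descendant containing $395$ must contain $395+201=596$. This leaves three choices for the pair $(395,596)$, one for each independent set of the edge.
\end{ex}

\section{Realization of lifts by differences}\label{lifts}

The difficulty in drawing a prescribed graph as a difference graph is that an element of $W$ acts on all of $X$. We keep it away from unwanted vertices by means of a convexity argument, adapted from Behrend's construction of sets without arithmetic progressions \cite{Behrend}.

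\begin{defi}
A \emph{pattern} of \emph{format} $(n,d,B)$ consists of a bipartite graph with sides $\mathcal X$ and $\mathcal T$, a set $D_e\subseteq\Z$ for each edge $e$, and a map $\pi$ from the vertices to the grid $[0,n-1]^d$. We require that $\pi$ be at most $B$-to-one and send adjacent vertices to points at Euclidean distance at most~$1$.

Its \emph{lift} of order $M$ is the graph on $(\mathcal X\sqcup\mathcal T)\times[0,M-1]$ in which $(\sigma,p)$ and $(\tau,q)$, with $\sigma\in\mathcal X$ and $\tau\in\mathcal T$, are adjacent if $e=\sigma\tau$ is an edge and $q-p\in D_e$.
\end{defi}

\begin{lema}\label{realize}
There is a constant $C_0$ such that every induced subgraph of such a lift is isomorphic to a difference graph of width at most $C_0^d\,B^2n^{d+2}M$. This graph can be computed from the lift and the subgraph in time polynomial in that bound.
\end{lema}

\begin{proof}
Number the vertices in each fiber of $\pi$ by a function $\iota$ with values in $[1,B]$. For $\sigma\in\mathcal X$ and $\tau\in\mathcal T$, write $v=\pi(\sigma)$ and $u=\pi(\tau)$, and let $\bar u\in\{0,1,2\}^d$ be the reduction of $u$ modulo $3$. Define vectors in $\Z^{2d+4}$ by
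$$\xi(\sigma,p)=\big(v,\,|v|^2,\,0,\,-\iota(\sigma),\,0,\,p\big),\qquad
\xi(\tau,q)=\big(2u,\,2|u|^2,\,\bar u,\,0,\,\iota(\tau),\,q\big).$$
The map $\xi$ is injective on each side, and
$$\xi(\tau,q)-\xi(\sigma,p)=\big(2u-v,\ 2|u|^2-|v|^2,\ \bar u,\ \iota(\sigma),\ \iota(\tau),\ q-p\big).$$
Let $\mathcal W$ be the set of these differences over all edges of the lift.

We claim that no other pair has its difference in $\mathcal W$. Suppose that the difference above equals that of an edge lying over grid points $v_0,u_0$. The identity
$$|2u-v|^2-\big(2|u|^2-|v|^2\big)\,=\,2\,|u-v|^2$$
gives $|u-v|=|u_0-v_0|\leq1$. From $2u-v=2u_0-v_0$ we get $u-u_0=(u_0-v_0)-(u-v)$. The coordinates of this vector lie in $[-2,2]$, and they are multiples of $3$ because $\bar u=\bar u_0$. So $u=u_0$ and $v=v_0$. The last three coordinates now show that $\sigma$, $\tau$ and $q-p$ are the same as for that edge, which proves the claim.

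All these vectors and differences lie in a box centered at the origin with
$$K=(4n+1)^d\,(4dn^2+1)\,5^d\,(2B+1)^2\,(2M+1)$$
points. Mixed-radix notation provides an integral linear form $\lambda$ that maps the box injectively into $[-K,K]$. Let $X$ and $T$ be the images of the two sides of the subgraph under $\lambda\xi+K+1$ and $\lambda\xi+2K+2$, and let $W=\lambda(\mathcal W)+K+1$. This is the required graph, and it has width $3K+2$.
\end{proof}

\section{Counting the descendants of a node}\label{count}

We use the rearrangeability theorem of Bene\v s \cite{Benes}. It states that every permutation of $[0,2^k-1]$ is a composition of $2k-1$ permutations, the $s$-th of which alters at most the binary digit of index $j_s$, where
$$(j_1,\dots,j_{2k-1})=(0,1,\dots,k-1,\dots,1,0).$$
The factors can be found in time polynomial in $2^k$.

\begin{lema}\label{route}
Let $H$ be a bipartite graph with all degrees in $[1,3]$ and with at most $M=2^k\geq2$ vertices on each side. Let $b\geq1$ and $S=2k-1+b$. Replace each edge $e$ by a path with $2S+2h_e$ edges, where $h_e\in[0,b]$. The resulting graph is isomorphic to a difference graph of width $MS\,e^{O(\sqrt{\log S})}$, which can be computed in time polynomial in $MS$.
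\end{lema}

\begin{proof}
Number each side of $H$ by distinct elements of $[0,M-1]$. By K\H onig's theorem, the edges split into three matchings. Extend each matching to a permutation, factor it as above, and append $b$ identity factors, for which we put $j_s=0$.

The pattern has one chain for each matching. A chain has \emph{junctions} numbered $0,\dots,S$, all of them in $\mathcal X$, and the three chains share their first junction and their last one. The $s$-th \emph{stage} of a chain joins junctions $s-1$ and $s$ by four internally disjoint paths: three short ones with two edges, and a long one with four edges. The first edges of two of the short paths have $D_e=\{2^{j_s}\}$ and $D_e=\{-2^{j_s}\}$. All other edges have $D_e=\{0\}$.

In the lift of order $M$, place the two sides of $H$ over the first and the last junction. Route an edge $e$ through the chain of its matching, following the factors of the permutation along the short paths, except that the long path is taken in $h_e$ of the last $b$ stages. This route has $2S+2h_e$ edges. The routes in one chain are at distinct positions at every junction, so different routes can meet only at their ends. Every edge of the lift has an end that does not lie over a junction, and such a vertex has degree at most two. Hence the union of the routes is an induced subgraph.

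Finally, take $d=\lceil\sqrt{\log_2(S+1)}\,\rceil$ and $n=\lceil(S+1)^{1/d}\rceil$, so that $n\leq2^d$ and $S+1\leq n^d\leq2^d(S+1)$. Let $v_0,v_1,\dots$ be a Hamiltonian path of the grid $[0,n-1]^d$. Send the junctions with number $s$, and the inner vertices of the $s$-th stages, to $v_s$. The format is then $(n,d,21)$, and Lemma \ref{realize} gives width $2^{O(d)}MS$.
\end{proof}

The reduction below recovers the original graph from its subdivisions by Curticapean's method of block interpolation \cite{Cur}. We start from two known facts. Computing $i(G)$ is \#P-complete \cite{Valiant}. Under the randomized exponential time hypothesis, no bounded-error algorithm computes it in time $e^{o(N)}$, where $N$ is the number of edges \cite[Theorem 1.2]{Dell}.

\begin{proof}[Proof of Theorem \ref{A}]
The problem is in \#P, because a descendant of genus $\gamma$ is certified by its set of gaps, a subset of $[1,2\gamma]$.

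Let $G$ have $N\geq1$ edges and no isolated vertices. For a graph whose edges carry symmetric matrices $U_e$ indexed by $\{0,1\}$, put
$$Z\,=\sum_{\epsilon}\ \prod_{e=uv}U_e(\epsilon_u,\epsilon_v),$$
where $\epsilon$ runs over the maps from the vertices to $\{0,1\}$. If every edge carries $U=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, then $Z$ counts the independent sets.

Replace each vertex of $G$ by a path having one vertex for each incident edge, attach the edges of $G$ accordingly, and then subdivide every edge once. The result $H$ is bipartite, with degrees in $[1,3]$, at most $6N$ edges and at most $3N$ vertices on each side. Put $U$ on one half of each original edge, and the identity matrix $I$ on all other edges. Then $Z=i(G)$.

Fix $b\geq1$, and split the edges of $H$ into $r\leq6N/b+2$ blocks of size at most $b$, with the same matrix throughout each block. If we put $s_jU+t_jI$ on the $j$-th block instead, then $Z$ becomes a polynomial that is homogeneous of degree at most $b$ in each pair $(s_j,t_j)$. The number $i(G)$ is one of its values.

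Let $f_\ell$ be the Fibonacci numbers, with $f_0=0$ and $f_1=1$. We have $U^\ell=f_\ell\, U+f_{\ell-1}I$. So the value of the polynomial at the pairs $(f_{\ell_j},f_{\ell_j-1})$ is $i(H')$, where $H'$ is obtained by replacing each edge of the $j$-th block by a path with $\ell_j$ edges. Choose $k$ with $3N\leq2^k<6N$, let $S=2k-1+b$, and let each $\ell_j$ run over $2S,2S+2,\dots,2S+2b$. The ratios $f_{\ell-1}/f_\ell$ are distinct, so these $(b+1)^r$ values determine the polynomial. Interpolating one pair of variables at a time, we find $i(G)$ from them in time $(b+1)^r(N+b)^{O(1)}$.

By Lemmas \ref{route} and \ref{node}, each $i(H')$ is obtained from $O(L)$ numbers $n_\gamma(\Lambda)$, where
$$c(\Lambda)<2m(\Lambda),\qquad \gamma\leq300L,\qquad L=NS\,e^{O(\sqrt{\log S})}.$$
For $b=6N$ we have $r\leq3$, and the reduction runs in polynomial time. This proves \#P-hardness.

For $b=k$ we have $(b+1)^r=e^{o(N)}$ and, for some constant $C_1$ and all large $N$,
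$$\gamma\,\leq\, N\log N\;e^{C_1\sqrt{\log\log N}}.$$
An algorithm as in the statement, with $C=C_1+1$, would answer each query in time $e^{o(N)}$. Taking the majority of $O(N)$ runs per query makes the total error probability small. We would then obtain $i(G)$ in time $e^{o(N)}$, against the hypothesis.
\end{proof}

\section{Counting without subtractions}\label{mono}

For Theorem \ref{B} we do not need to encode an arbitrary graph. A single graph with no small balanced cut is enough, and this saves a factor $\log g$. We obtain it from random shifts. Such lifts were studied for expanding base graphs in \cite{ACKM}, but for the grid we need a direct argument.

\begin{lema}\label{expand}
Let $n\geq2$ be even, let $d\geq2$, and let $M\leq e^{n^d/32}$ be a power of two. Some pattern of format $(n,d,1)$ has a lift of order $M$ with $N=n^dM$ vertices and degrees at most $2d$, in which at least $N/(113n^2)$ edges leave every set of between $N/3$ and $2N/3$ vertices.
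\end{lema}

\begin{proof}
Take the grid graph itself, with sides given by the parity of the sum of the coordinates. Put $D_e=\delta_e+M\Z$, where the $\delta_e$ are independent and uniform in $\Z/M\Z$. For a character $\chi$ of this group and a complex function $a$ on the grid, set
$$\E_\chi(a)=\sum_{e=\sigma\tau}\big|a(\sigma)-\chi(\delta_e)\,a(\tau)\big|^2 .$$
The least non-zero Laplacian eigenvalue of the grid is $4\sin^2(\pi/2n)\geq4/n^2$. So, if $\mu$ is the mean of $a$ and $\|\cdot\|$ is the $\ell^2$ norm,
\begin{equation}\label{poincare}
\|a-\mu\|\,\leq\,\tfrac n2\,\E_1(a)^{1/2}.
\end{equation}

Partition the grid into $n^d/4$ unit squares. For $\chi\neq1$, let $\omega$ be the value of $\chi$ at the alternating sum of the $\delta_e$ around a square, and call the square \emph{twisted} if $\operatorname{Re}\omega\leq0$. The number $\omega$ is uniform in the image of $\chi$, which contains $-1$. Thus the squares are twisted independently, each with probability at least $1/2$. By Hoeffding's inequality, fewer than a quarter of them are twisted with probability at most $e^{-n^d/32}$. Since there are $M-1$ such characters, we can fix the $\delta_e$ so that this happens for none of them.

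Now fix $\chi\neq1$ and $a$, and write $\E=\E_\chi(a)$. Let $v$ be a vertex of a twisted square. Going around the square, we see that $|1-\omega|\,|a(v)|$ is at most the sum of $|a(\sigma)-\chi(\delta_e)a(\tau)|$ over its four edges. As $|1-\omega|^2\geq2$, the number $|a(v)|^2$ is at most twice the contribution of the square to $\E$. So the restriction of $a$ to the union of the twisted squares, which has at least $n^d/4$ vertices, has norm at most $\sqrt{8\E}$.

Let $\mu$ be the mean of $|a|$. Since $\E_1(|a|)\leq\E$, inequality \eqref{poincare} gives $\|\,|a|-\mu\|\leq\frac n2\sqrt\E$. Restricting to the twisted squares, we get $\frac12\mu\,n^{d/2}\leq(\sqrt8+\frac n2)\sqrt\E$. Therefore
$$\|a\|\,\leq\,\mu\,n^{d/2}+\tfrac n2\sqrt\E\,\leq\,\big(2\sqrt8+\tfrac{3n}2\big)\sqrt\E\,\leq\,5n\sqrt\E .$$

Let $h$ be a function of mean zero on the lift, and expand it as $h(v,p)=\sum_\chi a_\chi(v)\chi(p)$. Then $a_1$ has mean zero. By Parseval's identity, \eqref{poincare} and the last inequality, the sum of $|h(x)-h(y)|^2$ over the edges $xy$ of the lift equals
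$$M\sum_\chi\E_\chi(a_\chi)\,\geq\,\frac{\|h\|^2}{25n^2}.$$
It remains to take for $h$ the indicator function of the given set minus its mean, for which $\|h\|^2\geq2N/9$.
\end{proof}

\begin{lema}\label{genus}
Let $G=(X,T,W)$ be a difference graph of width $L\leq g/14$, and put $m=\lceil g/2\rceil+2L$. For every independent set $I$ of $G$ there is a semigroup $\Gamma_I$ of genus $g$, containing $m+W$, such that for $x\in X$ and $t\in T$
$$x\in I\iff m+2L+x\in\Gamma_I,\qquad\quad t\in I\iff 2m+2L+t\notin\Gamma_I .$$
\end{lema}

\begin{proof}
Let $I_X$ and $I_T$ be the two sides of $I$. For $P\subseteq[m+3L+1,2m-1]$, consider
$$\{0\}\,\cup\,(m+W)\,\cup\,(m+2L+I_X)\,\cup\,P\,\cup\,\big([2m,\infty)\setminus(2m+2L+I_T)\big).$$
Sums of two non-zero elements exceed $2m$. They can fall in $[2m+2L+1,2m+3L]$ only if they have the form $(m+w)+(m+2L+x)$ with $w\in W$ and $x\in I_X$. As $I$ is independent, the set is a semigroup. Its genus is $g$ when $|P|=2m-1-g-|W|-|I_X|+|I_T|$. This number lies in $[0,5L]$, and there are $m-3L-1\geq5L$ positions available for $P$.
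\end{proof}

The last step is the usual decomposition of a monotone circuit into balanced products, as in \cite{RY}. Its application to the edges of a cut follows the idea of \cite{BCMS}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $d\geq2$ be the least integer with $2^{d^2}\geq32\log g$, and let $n=2^d$. Then $d=O(\sqrt{\log\log g})$ and $C_0^dn^{d+2}=(\log g)^{1+o(1)}$. For large $g$, let $M$ be the largest power of two with $C_0^dn^{d+2}M\leq g/14$. We have $M\leq g\leq e^{n^d/32}$. By Lemma \ref{realize}, the lift of Lemma \ref{expand} is a difference graph $G$ of width $L\leq g/14$, and it has $N=n^dM\geq 2^{-O(d)}g$ vertices. With $m$ as in Lemma \ref{genus}, identify its vertices $x$ and $t$ with the variables $y_{m+2L+x}$ and $y_{2m+2L+t}$, and let $V$ be the set of these $N$ variables.

Let a monotone circuit of size $s$ compute a multilinear polynomial $\Phi$. We claim that $\Phi$ is a sum of at most $s$ products $PQ$ of polynomials with non-negative coefficients, where each product comes with a partition $V=V'\sqcup V''$ such that $N/3\leq|V'|\leq2N/3$, no variable of $V''$ occurs in $P$, and no variable of $V'$ occurs in $Q$.

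If at most $2N/3$ variables of $V$ occur in $\Phi$, the product $\Phi\cdot1$ will do. Otherwise, walk down from the output, always moving to an operand that involves the most variables of $V$. Their number is at most halved at each step. So we reach a node whose polynomial $P$ involves a set $V'\subseteq V$ of admissible size. Treating this node as a new indeterminate shows that $\Phi=\Phi'+PQ$, where $Q$ has non-negative coefficients and $\Phi'$ is the output when the node is set to zero. Since $\Phi$ is multilinear and nothing cancels, $P$ and $Q$ share no variable, and $\Phi'$ is multilinear. The claim follows by induction on the number of nodes that compute non-zero polynomials.

Now suppose that $\Phi$ has the same monomials as $\Phi_g$, and fix one of the products $PQ$. Let $\mathcal I$ be the family of independent sets $I$ such that the monomial of $\Gamma_I$ occurs in $PQ$. Let $xt$ be an edge that crosses the partition, say with $x\in V'$ and $t\in V''$; the other case is symmetric. Suppose that $x\in I$ and $t\in I'$ for some $I,I'\in\mathcal I$. Multiply the factor from $P$ of the monomial of $\Gamma_I$ by the factor from $Q$ of the monomial of $\Gamma_{I'}$. The result is a monomial of $\Phi$, so it describes a semigroup. This semigroup contains $m+2L+x$ and $m+(t-x)$ but not their sum $2m+2L+t$, which is absurd.

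So every crossing edge has an end that lies in no member of $\mathcal I$. By Lemma~\ref{expand}, there are at least $N/(226\,dn^2)$ such vertices. For a vertex $v$ in a graph $H$ of maximum degree at most $2d$, deleting the neighbors of $v$ from an independent set of $H-v$ and inserting $v$ is at most $4^d$-to-one. Hence $i(H)\geq(1+4^{-d})\,i(H-v)$. Removing those vertices one at a time, we get
$$|\mathcal I|\,\leq\,(1+4^{-d})^{-N/(226\,dn^2)}\;i(G).$$
Every independent set belongs to the family of some product. Therefore
$$s\,\geq\,(1+4^{-d})^{N/(226\,dn^2)}\,\geq\,\exp\big(2^{-O(d)}g\big),$$
as required.
\end{proof}

\section{The listing and sampling algorithms}\label{cores}

The \emph{Kunz word} of a semigroup of multiplicity $m$ is $w_1\cdots w_{m-1}$, where $w_i$ is the number of gaps congruent to $i$ modulo $m$. It determines the semigroup, and its letters add up to the genus. By \cite{Kunz}, a word of positive integers is a Kunz word if and only if
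$$w_i+w_j\geq w_{i+j}\quad (i+j<m),\qquad\quad w_i+w_j+1\geq w_{i+j-m}\quad(i+j>m).$$

\begin{defi}
A \emph{core} is a Kunz word that is empty, ends in $3$, or has a letter greater than $3$. In the last case the core is \emph{deep}.
\end{defi}

The non-empty cores correspond to the semigroups with $c\geq3m$. The following decomposition is known \cite{EF,Bacher,Zhu}.

\begin{lema}\label{split}
The Kunz words are exactly the concatenations $uv$, where $u$ is a core and $v$ is a word over $\{1,2\}$ that is empty if $u$ is deep. The factorization is unique.
\end{lema}

\begin{proof}
For words over $\{1,2,3\}$, the inequalities only forbid $w_i=w_j=1$ with $w_{i+j}=3$. This condition does not involve the letters after the last $3$.
\end{proof}

Taking $u$ empty shows that $n_g\geq f_{g+1}\geq\varphi^{g-1}$. Bacher and Zhu proved that the number of cores grows at a rate smaller than $\varphi$. We need more than a count, namely an efficient encoding. Like Zhu, we select several large gaps lying close together, but we then use the container argument of Sapozhenko \cite{Sap}.

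\begin{lema}\label{code}
There are a positive rational $\beta<\log_2\varphi$ and an integer $\beta_0$ such that the cores of genus $k$ can be encoded by binary strings of length $b_k=\lceil\beta k\rceil+\beta_0$. Given $k$, encoding and decoding take time polynomial in $k$.
\end{lema}

\begin{proof}
Let $R$ be a large constant, to be chosen below. The cores with $k<R^3$ can be kept in a table, so let $\Lambda$ have genus $k\geq R^3$ and $c\geq3m$. Since $c\leq2k$, we have $m\leq2k/3$.

Cut $[1,2k]$ into at most $R$ intervals of length at most $\ell=\lceil2k/R\rceil$. One of them contains at least $R^2$ gaps. Let $Q$ consist of the $R^2$ largest gaps in the last such interval, and let $z=\max Q$. At most $R^3$ gaps exceed $z$, so $k-R^3\leq z<2k$. The code begins with $m$, $Q$ and the gaps above $z$, which take $O(\log k)$ bits. It remains to describe $I=\Lambda\cap[1,z]$.

If $z\leq2.02\,m$, we write the indicator of $I$ on $[m,z]$. This takes at most $1.02\,m+1\leq0.68\,k+1$ bits, and $0.68<\log_2\varphi$.

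Suppose now that $z>2.02\,m$, so that $z/2-m>z/202$. Join two distinct elements of $[1,z]$ when their sum lies in $Q$. In this graph $I$ is independent, all degrees are at most $R^2$, and the vertices up to $z-\ell$ have degree at least $R^2-1$.

Starting from $S=\emptyset$, repeatedly add to $S$ the least element of $I$ that has at least $R$ neighbors outside the neighborhood $N(S)$. At the end $|S|\leq z/R$. So $S$ can be written with $2k\,\mathrm H(1/R)+O(\log k)$ bits, where $\mathrm H$ is the binary entropy. Let $D$ be the set of vertices outside $N(S)$ that have fewer than $R$ neighbors outside $N(S)$. It is determined by the data written so far, and it contains $I$. Counting the edges between $D$ and $N(S)$ gives $(R^2-R)(|D|-\ell)\leq R^2(z-|D|)$, whence
$$|D|\,\leq\,\frac z2+\frac{2k}R+1 .$$

Since $\Lambda+m\subseteq\Lambda$, the set $I$ meets each residue class $r$ modulo $m$ of $[1,z]$ in a final segment, say of length $j_r$. We have $0\leq j_r\leq l_r$, where $l_r$ is the length of the longest final segment of that class contained in $D$. Also $\sum l_r\leq|D|$, and $\sum j_r=z-k'$, where $k'\leq k$ is the known number of gaps up to $z$. For every $l\geq0$,
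$$1+\varphi+\dots+\varphi^l\,\leq\,\frac{\varphi^2}2\;2^l .$$
Indeed, this holds for $l=0$ and $l=1$, and from then on the left side at most doubles at each step, because it is at least $\varphi^2=1/(2-\varphi)$. So the number of vectors $(j_r)$ with these bounds and this sum is at most
$$\varphi^{k'-z}\prod_r\,\sum_{j=0}^{l_r}\varphi^j\ \leq\ \varphi^{k-z}\Big(\frac{\varphi^2}2\Big)^{m}2^{|D|}\ \leq\ \varphi^k\,\Big(\frac2{\varphi^2}\Big)^{z/2-m}\,2^{2k/R+1}.$$
The code ends with the lexicographic rank of $(j_r)$ among these vectors.

Put $\eta=\frac1{202}\log_2(\varphi^2/2)>0$, and choose $R$ with $2/R+2\,\mathrm H(1/R)<\eta/2$. In the second case the total length is then at most $(\log_2\varphi-\eta/2)\,k+O(\log k)$. Hence suitable $\beta$ and $\beta_0$ exist, and we pad the code with zeros. Subsets of given size, and bounded vectors of given sum, can be ranked and unranked in polynomial time by tabulating the numbers of their completions.
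\end{proof}

We can also recognize in polynomial time whether a string is the code of a core: decode it, check the result, and encode it again.

Fix a rational $q$ with $2^\beta/\varphi<q<1$, and put
$$\varepsilon=(1-q)\,2^{-\beta_0-1},\qquad\quad p_k=\frac{\varepsilon\,2^{b_k}\varphi^{-k}}{(1-q)\,q^k}\,\leq\,1 .$$
The sampling algorithm is the following rejection procedure, in the manner of the Boltzmann samplers of \cite{DFLS}.

\bigskip
{\small
\noindent{\bf Input:} \ $g\geq1$\\[3pt]
\noindent{\bf Output:} \ the Kunz word of a uniformly random semigroup of genus $g$
\begin{enumerate}\itemsep0pt
\item draw $k\geq0$ with probability $(1-q)q^k$; \ {\bf if} $k>g$ {\bf then restart}
\item {\bf restart} with probability $1-p_k$
\item draw a uniform binary string of length $b_k$
\item {\bf if} it is the code of a core $u$ of genus $k$ {\bf then} $w:=u$ {\bf else restart}
\item {\bf if} $u$ is deep {\bf and} $k<g$ {\bf then restart}
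\item {\bf while} the letters of $w$ add up to less than $g$ {\bf do}
\item \qquad append $1$ with probability $\varphi^{-1}$, or $2$ with probability $\varphi^{-2}$
\item {\bf if} the letters of $w$ add up to $g$ {\bf then return} $w$ {\bf else restart}
\end{enumerate}
}

\begin{proof}[Proof of Theorem \ref{C}]
In one round, lines 1--4 produce a given core of genus $k\leq g$ with probability $\varepsilon\varphi^{-k}$. Lines 6--7 produce a given word over $\{1,2\}$ of sum $g-k$ with probability $\varphi^{k-g}$. By Lemma \ref{split}, each semigroup of genus $g$ is thus returned with the same probability $\varepsilon\varphi^{-g}$. So the output is uniform, and a round succeeds with probability $\varepsilon\, n_g\varphi^{-g}\geq\varepsilon/\varphi$.

All the probabilities involved lie in $\mathbb Q(\sqrt5)$. Each is simulated exactly by comparing fair bits with its binary digits until they differ. The $j$-th digit is needed with probability $2^{1-j}$, and it is computable in time polynomial in $j$ and, for $p_k$, in $k$. So lines 1--5 take expected time $\sum_kq^k(k+2)^{O(1)}=O(1)$, and lines 6--8 take expected time $O(g)$. The expected number of rounds is bounded, so the total expected time is $O(g)$ by Wald's identity.

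For the listing, run through all strings of length $b_k$ for $0\leq k\leq g$ and detect the cores. This takes time $2^{\beta g}g^{O(1)}=o(n_g)$. Output each deep core of genus $g$. Write each core that is not deep in the array, and extend it in place by depth first search, appending $1$ or $2$ as long as the sum does not exceed $g$. For a core of genus $g-j$, this search outputs $f_{j+1}$ words and makes $f_{j+3}-1<3f_{j+1}$ calls, each of constant cost. By Lemma \ref{split}, every semigroup of genus $g$ appears exactly once. The total time is $O(n_g)$, and the memory is polynomial.
\end{proof}

We close with a comparison with the methods in use.
\begin{itemize}
\item {\bf Traversals of the tree.} The algorithm of \cite{FH} spends time $O(g\log g)$ on a node, and the seeds algorithm \cite{seeds} spends $O(m)$ operations on strings of $O(g)$ bits. Theorem \ref{C} reduces the cost per semigroup of genus $g$ to $O(1)$. The constants arising from Lemma \ref{code} are very large, so we claim no gain in the range of current computations.
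\item {\bf Transfer matrices.} These are applied in \cite{Bacher,Liu} to a subset of the Kunz inequalities, and give upper bounds. Consider an exact scheme, that is, an acyclic diagram whose arrows declare gaps and whose complete paths describe precisely the semigroups of genus $g$, with no gap declared twice on a path. It yields a monotone circuit with $O(g)$ nodes per arrow. By Theorem \ref{B}, for any fixed $\delta>0$ and all large $g$, it has more than $\exp(g/(\log g)^\delta)$ arrows.
\item {\bf Look-ahead from a node.} The table of seeds of a node determines those of its children \cite{seeds}. Theorem \ref{A} shows that no rule, based on seeds or on any other data computable in polynomial time, gives the number of descendants at an arbitrary level in polynomial time, unless every function in \#P is computable in polynomial time.
\end{itemize}

\begin{thebibliography}{99}\small\itemsep0pt
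\bibitem{ACKM} N. Agarwal, K. Chandrasekaran, A. Kolla, V. Madan, \emph{On the expansion of group-based lifts}, arXiv:1311.3268.
\bibitem{Bacher} R. Bacher, \emph{Generic numerical semigroups}, arXiv:2105.04200.
\bibitem{Behrend} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA 32 (1946).
\bibitem{Benes} V. E. Bene\v s, \emph{Mathematical theory of connecting networks and telephone traffic}, Academic Press, 1965.
\bibitem{BCMS} S. Bova, F. Capelli, S. Mengel, F. Slivovsky, \emph{A strongly exponential separation of DNNFs from CNF formulas}, arXiv:1411.1995.
\bibitem{Br} M. Bras-Amor\'os, \emph{Fibonacci-like behavior of the number of numerical semigroups of a given genus}, Semigroup Forum 76 (2008).
\bibitem{unleaved} M. Bras-Amor\'os, \emph{Exploring the unleaved tree of numerical semigroups up to a given genus}, 2025.
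\bibitem{seeds} M. Bras-Amor\'os, J. Fern\'andez-Gonz\'alez, \emph{Computation of numerical semigroups by means of seeds}, arXiv:1607.01545.
\bibitem{RGD} M. Bras-Amor\'os, J. Fern\'andez-Gonz\'alez, \emph{The right-generators descendant of a numerical semigroup}, arXiv:1911.03173.
\bibitem{Cur} R. Curticapean, \emph{Block interpolation: a framework for tight exponential-time counting complexity}, arXiv:1511.02910.
\bibitem{Dell} H. Dell, T. Husfeldt, D. Marx, N. Taslaman, M. Wahl\'en, \emph{Exponential time complexity of the permanent and the Tutte polynomial}, arXiv:1206.1775.
\bibitem{DFLS} P. Duchon, P. Flajolet, G. Louchard, G. Schaeffer, \emph{Boltzmann samplers for the random generation of combinatorial structures}, Combin. Probab. Comput. 13 (2004).
\bibitem{EF} S. Eliahou, J. Fromentin, \emph{Gapsets and numerical semigroups}, J. Combin. Theory Ser. A 169 (2020).
\bibitem{FH} J. Fromentin, F. Hivert, \emph{Exploring the tree of numerical semigroups}, arXiv:1305.3831.
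\bibitem{Liu} M. Liu, \emph{Genus monotonicity for numerical semigroups}, arXiv:2611.38230.
\bibitem{Mat} S. Matsubara, \emph{The complexity of the numerical semigroup gap counting problem}, arXiv:1609.06515.
\bibitem{RY} R. Raz, A. Yehudayoff, \emph{Multilinear formulas, maximal-partition discrepancy and mixed-sources extractors}, J. Comput. System Sci. 77 (2011).
\bibitem{Kunz} J. C. Rosales, P. A. Garc\'ia-S\'anchez, J. I. Garc\'ia-Garc\'ia, M. B. Branco, \emph{Systems of inequalities and numerical semigroups}, J. London Math. Soc. 65 (2002).
\bibitem{over} J. C. Rosales, P. A. Garc\'ia-S\'anchez, J. I. Garc\'ia-Garc\'ia, J. A. Jim\'enez Madrid, \emph{The oversemigroups of a numerical semigroup}, Semigroup Forum 67 (2003).
\bibitem{Sap} A. A. Sapozhenko, \emph{On the number of independent sets in extenders}, Discrete Math. Appl. 11 (2001).
\bibitem{Valiant} L. G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979).
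\bibitem{Zhai} A. Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus}, arXiv:1111.3142.
\bibitem{Zhu} D. G. Zhu, \emph{Sub-Fibonacci behavior in numerical semigroup enumeration}, arXiv:2202.05755.
\end{thebibliography}

\end{document}
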